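\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Spectrality of singular measures under small diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known criteria for a self-affine measure to have an orthonormal basis of exponentials are arithmetic, and most self-affine measures fail them. We show that these obstructions disappear after a small change of variables. Every compactly supported singular continuous probability measure on $\R$, and more generally every non-atomic one on $\R^n$ that is concentrated on a purely unrectifiable set, is mapped to a spectral measure by a diffeomorphism arbitrarily $C^1$-close to the identity. The class $C^1$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha>0$. For an integral self-affine measure with arbitrary weights and a totally disconnected attractor, such as the middle-third Cantor measure, the diffeomorphism can be taken $C^\infty$ and arbitrarily $C^\infty$-close to the identity.
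\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is \emph{spectral} when $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda\}$, and any such $\Lambda$ is a \emph{spectrum} of $\mu$. A set whose normalized Lebesgue measure is spectral is a \emph{spectral set}.

The subject begins with Fuglede \cite{F}, who proposed that the spectral sets are exactly the translational tiles. This is false in general; see Tao \cite{T} for the first counterexample and Zhang \cite{Z} for planar ones. Even so, spectrality is a severe geometric restriction on an absolutely continuous measure. The density must be constant on the set where it is positive \cite{DL}, and a convex body is spectral only if it tiles \cite{LM}.

A spectral measure is finitely supported, absolutely continuous or singular continuous \cite{HLL}. The study of the third class started when Jorgensen and Pedersen \cite{JP} proved that the middle-fourth Cantor measure is spectral and the middle-third one is not. Much of the later work concerns the following family. Let $M$ be an expanding $n\times n$ matrix, let $D\subset\R^n$ be finite with $\#D\ge2$, and let $P=(p_d)_{d\in D}$ be a probability vector with positive entries. The maps $\phi_d(x)=M^{-1}(x+d)$ have a compact attractor $T(M,D)$, which is the support of the unique probability measure satisfying
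\begin{equation}\label{1.1}
\mu_{M,D,P}=\sum_{d\in D}p_d\,\mu_{M,D,P}\circ\phi_d^{-1}.
\end{equation}
This \emph{self-affine measure} is \emph{integral} if $M\in M_n(\Z)$ and $D\subset\Z^n$. We write $\mu_{M,D}$ when the weights are equal.

\begin{de}
An integral pair $(M,D)$ is \emph{admissible} if there is $S\subset\Z^n$ with $\#S=\#D$ such that $(\#D)^{-1/2}[e^{2\pi i\langle M^{-1}d,s\rangle}]_{d\in D,s\in S}$ is unitary. One then calls $(M,D,S)$ a \emph{Hadamard triple}.
\end{de}

The basic existence theorem is due to {\L}aba and Wang \cite{LaW} on the line, and to Dutkay, Haussermann and Lai in general.

\begin{thm}[\cite{DHL}]
If $(M,D)$ is admissible, then $\mu_{M,D}$ is spectral.
\end{thm}

For three digits in the plane there is a converse, completed by Liu, Zhang, Wang and Chen after the work in \cite{AHT,CL,LiW}.

\begin{thm}[\cite{LZWC}]\label{th:LZWC}
Let $M\in M_2(\Z)$ be expanding and let $D\subset\Z^2$ consist of $0$ and two linearly independent vectors. Then $\mu_{M,D}$ is spectral if and only if $(QMQ^{-1},QD)$ is admissible for some invertible matrix $Q$.
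\end{thm}

The other known necessary conditions are equally rigid. A spectral self-affine measure has equal weights \cite{DC}. On the line, with integer digits and $M>1$, the number $M$ must be an integer \cite{Lu}, and for two digits it must be even \cite{Dai}. In the integral case $\#D$ must be a sum of prime divisors of $\det M$ \cite{WT}. The middle-third Cantor measure does not even have a Fourier frame \cite{DLT}.

All these results use the exact affine structure of the measure. They leave open the question that Fuglede's conjecture was meant to answer for sets.

\medskip
{\bf (Qu 1):} Does spectrality impose any condition on the geometry of a singular continuous measure? In particular, do the obstructions above persist when the measure is distorted by a small diffeomorphism?
\medskip

We show that on the line no condition is imposed that is invariant under $C^1$ diffeomorphisms. Write $h_*\mu=\mu\circ h^{-1}$ and $\|\psi\|_{C^q}=\max_{0\le j\le q}\sup_x\|D^j\psi(x)\|$. A Borel set $E\subset\R^n$ is \emph{purely unrectifiable} if it meets every Lipschitz curve in a set of length zero. Equivalently, $\gamma'=0$ a.e.\ on $\gamma^{-1}(E)$ for every Lipschitz map $\gamma:[0,1]\to\R^n$. For $n=1$ these are the Lebesgue null sets. Our main result is the following.

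\begin{thm}\label{th:main}
Let $\mu$ be a compactly supported Borel probability measure on $\R^n$, and let $\varepsilon>0$.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $\mu$ is non-atomic and concentrated on a purely unrectifiable set. Then there is a $C^1$ diffeomorphism $h$ of $\R^n$ with $\|h-\id\|_{C^1}<\varepsilon$ such that $h_*\mu$ is spectral. In particular, this holds for every singular continuous $\mu$ on $\R$.
\item Suppose that $\mu=\mu_{M,D,P}$ is integral and $T(M,D)$ is totally disconnected. Then for every $q\ge1$ there is a $C^\infty$ diffeomorphism $h$ of $\R^n$ with $\|h-\id\|_{C^q}<\varepsilon$ such that $h_*\mu$ is spectral. All derivatives of $h-\id$ of positive order vanish on $T(M,D)$.
\end{enumerate}
In both cases $h_*\mu$ has a spectrum contained in $\Z^n$.
\end{thm}

Part (i) covers the natural measures on the Sierpinski gasket and carpet (Example \ref{ex:gasket}). By part (ii), a $C^\infty$ image of the middle-third Cantor measure has a spectrum consisting of $0$ and powers of $3$ (Example \ref{ex:cantor}). Part (ii) also gives smooth iterated function systems, as close as we please to affine ones, whose invariant measures with unequal weights are spectral (Remark \ref{re:ifs}).

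On the line, neither the hypothesis nor the regularity in part (i) can be improved.

\begin{thm}\label{th:sharp}
\begin{enumerate}[{\rm (i)}]
\item A non-atomic compactly supported probability measure $\mu$ on $\R$ is singular if and only if every probability measure $\nu\ll\mu$ is mapped to a spectral measure by some $C^1$ diffeomorphism.
\item There is a compactly supported singular continuous probability measure on $\R$ that is not mapped to a spectral measure by any diffeomorphism with locally H\"older continuous derivative.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{th:main} uses neither Hadamard triples nor zeros of mask polynomials. We build $h$ and the spectrum together, one frequency at a time. For large $|\lambda|$, a displacement of size $1/|\lambda|$ hardly affects the exponentials already chosen, but it can make the new exponential weakly close to a prescribed small function. We prescribe a multiple of the part of a test function that has not yet been captured, and restore exact orthogonality by a degree argument. The $m$-th frequency then contributes a constant times $1/m$ to Bessel's sum, and completeness follows because the harmonic series diverges. The difficulty is to keep the derivatives of the accumulated displacement small. This is done differently in the two cases.

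\textbf{Case I:} $\mu$ is as in part (i). Each displacement oscillates at the new frequency, so its derivative is not negligible. Pure unrectifiability lets us confine the successive derivatives to essentially disjoint sets.

\textbf{Case II:} $\mu$ is as in part (ii). Here $\hat\mu$ does not tend to zero, and we can use displacements that are locally constant on the attractor and negligible in every $C^q$ norm.

Several ingredients have earlier sources. Kaufman \cite{K1} used small smooth perturbations to control exponentials on thin sets, in order to produce Kronecker sets. The oscillating displacements resemble Nash's corrugations \cite{N}. Lemma \ref{le:flat} is a form of the width-function construction in \cite{AM,B}. Arbitrarily sparse spectra were first found for measures generated by Hadamard triples \cite{DHLai,AL}. We know of no earlier result that makes a prescribed non-spectral singular measure spectral by a diffeomorphism.

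Section 2 contains the part of the construction common to both cases. Section 3 treats Case I and proves Theorem \ref{th:sharp}. Section 4 treats Case II and ends with examples and open problems.

\section{Preliminaries}

In this section $\mu$ is a non-atomic probability measure with compact support $X\subset\R^n$, and $U$ is a bounded open set containing $X$. We write $(\cdot,\cdot)$, $\|\cdot\|$ and $\wto$ for the inner product, the norm and weak convergence in $L^2(\mu)$, and we fix a sequence $(g_i)$ dense in $L^2(\mu)$. Put $e(t)=e^{2\pi it}$, $\hat\mu(\xi)=\int e(\langle\xi,x\rangle)\,d\mu(x)$ and
$$e^h_\lambda(x)=e(\langle\lambda,h(x)\rangle).$$
If $h$ is a homeomorphism, then $\Lambda$ is a spectrum of $h_*\mu$ exactly when $\{e^h_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$.

Let $\V$ be a linear space of real functions in $C_c^\infty(U)$ that is dense in the real space $L^2(\mu)$. It will be specified in each case. Define
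$$\HH=\{\id+\psi:\ \psi\in\V^n,\ \|D\psi\|_\infty<1/2\}.$$
Every element of $\HH$ is a diffeomorphism of $\R^n$.

\begin{de}
Let $h\in\id+\V^n$ and let $F\subset\R^n$ be finite with $0\in F$. The pair $(h,F)$ is \emph{regular} if
\begin{enumerate}[(a)]
\item the functions $e^h_\lambda$, $\lambda\in F$, are orthonormal in $L^2(\mu)$;
\item the functions $e^h_\xi$, $\xi\in F-F$, are linearly independent in $L^2(\mu)$.
\end{enumerate}
\end{de}

By a \emph{test function} we mean $f(x)=e(\langle r,x\rangle)$ with $r\in\mathbb{Q}^n$. These functions span a dense subspace of $L^2(\mu)$. Put
$$Q_f(h,F)=\sum_{\lambda\in F}|(f,e^h_\lambda)|^2 .$$
For a regular pair, Bessel's inequality gives $Q_f(h,F)\le1$. The first lemma reduces Theorem \ref{th:main} to a statement about finitely many frequencies.

\begin{lemma}\label{le:limit}
Let $0\in\Gamma\subset\R^n$ and let $1\le q_1\le q_2\le\cdots$ be integers. Assume that for every regular pair $(h,F)$ with $h\in\HH$ and $F\subset\Gamma$, every test function $f$, every $j$ and every $\delta\in(0,1)$, there is a regular pair $(h',F')$ with
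\begin{equation}\label{2.1}
F\subset F'\subset\Gamma,\qquad \|h'-h\|_{C^{q_j}}<\delta,\qquad Q_f(h',F')>1-\delta .
\end{equation}
Then for every $\varepsilon\in(0,1/2)$ some sequence in $\HH$ converges in each norm $C^{q_j}$ to a diffeomorphism $h$ such that $\|h-\id\|_{C^{q_1}}<\varepsilon$ and $h_*\mu$ has a spectrum contained in $\Gamma$.
\end{lemma}

\begin{proof}
List the test functions as $f_1,f_2,\dots$, each occurring infinitely often. Start from the regular pair $(h_0,F_0)=(\id,\{0\})$ and $\delta_1=\varepsilon/2$. Obtain $(h_j,F_j)$ from $(h_{j-1},F_{j-1})$ by \eqref{2.1} with $f_j$, $q_j$ and $\delta_j$, and then put
$$\delta_{j+1}=\delta_j\Big(2+8\pi\sum_{\lambda\in F_j}|\lambda|\Big)^{-1}.$$
Since $\sum\delta_j\le\varepsilon$, all $h_j$ lie in $\HH$. They converge in each norm $C^{q_j}$ to a map $h$ with $\|h-\id\|_{C^{q_1}}<\varepsilon$, which is therefore a diffeomorphism.

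Let $\Lambda=\bigcup F_j$. By uniform convergence, $\{e^h_\lambda\}_{\lambda\in\Lambda}$ is orthonormal. As $\|h-h_j\|_\infty\le2\delta_{j+1}$, we have
$$Q_{f_j}(h,F_j)\ge Q_{f_j}(h_j,F_j)-8\pi\delta_{j+1}\sum_{\lambda\in F_j}|\lambda|>1-2\delta_j .$$
Hence Parseval's identity holds for every test function, and the system is complete.
\end{proof}

We next describe how a unimodular function acquires a prescribed weak limit. For $\zeta\in\C$ with $|\zeta|\le1/4$, put $\Theta(\zeta)=\pi^{-1}\arg(1+\zeta)$, where arguments are taken in $(-\pi,\pi]$. The function $\Theta$ is harmonic and vanishes at $0$. Both $|\Theta|$ and $|\nabla\Theta|$ are at most $1/2$, and
\begin{equation}\label{2.2}
z\,e(\Theta(\beta\bar z))=\frac{z+\beta}{1+\bar\beta z}\qquad(|z|=1,\ |\beta|\le1/4).
\end{equation}

\begin{lemma}\label{le:wiener}
Let $h\in\HH$. There are $\lambda_k\in\Z^n$ with $|\lambda_k|\to\infty$ such that the functions $z_k=e^h_{\lambda_k}$ have the following properties. First, $\arg z_k\wto0$. Second, if $\beta_k\in C(X)$, $|\beta_k|\le1/4$ and $\beta_k\to\beta$ uniformly, then
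$$\Theta(\beta_k\bar z_k)\wto0,\qquad \big(z_k\,e(\Theta(\beta_k\bar z_k))\big)^j\wto\beta^j\quad(j=1,2).$$
\end{lemma}

\begin{proof}
For an integer $l\ne0$, the map $x\mapsto lh(x)\bmod\Z^n$ has countable fibres, so it sends $\bar g_i\mu$ to a non-atomic measure on the torus. By Wiener's lemma, the average of $|(e^h_{l\lambda},g_i)|^2$ over $\lambda\in\Z^n\cap[-R,R]^n$ tends to $0$ as $R\to\infty$. So we can choose $\lambda_k$ with $|\lambda_k|\ge k$ and $|(e^h_{l\lambda_k},g_i)|\le1/k$ for $i\le k$ and $0<|l|\le k$. Then $z_k^l\wto0$ for all $l\neq0$.

By the Stone--Weierstrass theorem, for every continuous function $H(\beta,z)$,
$$H(\beta_k,z_k)\wto\int_0^1H(\beta,e(s))\,ds .$$
The second assertion now follows from \eqref{2.2} and the mean value property. The first follows by placing $\arg z$ between continuous functions whose integrals are arbitrarily close to $0$.
\end{proof}

The weak limit that we shall prescribe comes from the next lemma. The parameter $c$ is there to make exact orthogonality attainable.

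\begin{lemma}\label{le:profile}
Let $(h,F)$ be regular, let $m=\#F$, and let $0<\eta\le1/4$ and $0<\delta<1$. Let $f$ be a test function with $Q_f(h,F)\le1-\delta$. Let $\chi\in C_c^\infty(\R^n)$ satisfy $0\le\chi\le1$ and $\mu(\{\chi\ne1\})\le\delta/(18m)$. Then there are a closed ball $B\subset\C^F$ centred at $0$ and smooth functions $b_c$, $c\in B$, depending affinely on $c$ and supported in $\operatorname{supp}\chi$, such that
\begin{enumerate}[{\rm (i)}]
\item $|b_c|\le\eta$ on $\R^n$;
\item $\big((b_c,e^h_\lambda)\big)_{\lambda\in F}=Gc$ for an invertible matrix $G$;
\item $|(f,b_0)|\ge\eta\delta/(12\sqrt m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\mu(\{\chi\neq1\})$. For $p=\sum_{\lambda\in F}\alpha_\lambda e^h_\lambda$ we have $|p|\le\sqrt m\,|\alpha|$, and so
\begin{equation}\label{2.3}
\int\chi|p|^2d\mu\ge(1-m\sigma)|\alpha|^2\ge\tfrac12|\alpha|^2 .
\end{equation}
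Let $p$ be the orthogonal projection of $f$ onto the span of the $e^h_\lambda$, $\lambda\in F$, in the space $L^2(\chi\mu)$, and let $g=f-p$. By \eqref{2.3}, $|\alpha|^2\le2$, whence $|g|\le3\sqrt m$. Also $\|g\|^2\ge1-Q_f(h,F)\ge\delta$. Therefore
$$(f,\chi g)=\int\chi|g|^2d\mu\ge\delta-9m\sigma\ge\delta/2 .$$
Put
$$b_c=\chi\Big(\frac{\eta}{6\sqrt m}\,g+\sum_{\lambda\in F}c_\lambda e^h_\lambda\Big),\qquad |c|\le\frac{\eta}{2\sqrt m}.$$
Then (i) and (iii) hold. Since $\chi g$ is orthogonal to each $e^h_\lambda$, (ii) holds with the Gram matrix in $L^2(\chi\mu)$, which is invertible by \eqref{2.3}.
\end{proof}

We come to the main step, in which one frequency is added.

\begin{pro}\label{pro:step}
In the setting of Lemma \ref{le:profile}, let $\lambda_k\in\R^n$ with $|\lambda_k|\to\infty$. For $c\in B$, let $\theta_{k,c}\in\V$ satisfy $|\theta_{k,c}|\le1$ on $X$, and let $c\mapsto\theta_{k,c}$ be continuous from $B$ to $C(X)$. Put $w_{k,c}=e^h_{\lambda_k}\,e(\theta_{k,c})$. Assume that, whenever $c_k\to c$ in $B$,
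\begin{equation}\label{2.4}
\theta_{k,c_k}\wto0,\qquad w_{k,c_k}\wto b_c,\qquad w_{k,c_k}^2\wto b'_c\ \text{ with }\ |b'_c|\le1/4 .
\end{equation}
Then, along a subsequence, there are $c_k\in B$ and $r_k\in\V^n$, with $r_k\to0$ in every $C^q$ norm, such that
\begin{equation}\label{2.5}
h_k=h+\theta_{k,c_k}\frac{\lambda_k}{|\lambda_k|^2}+r_k\qquad\text{and}\qquad F_k=F\cup\{\lambda_k\}
\end{equation}
form a regular pair, and
\begin{equation}\label{2.6}
Q_f(h_k,F_k)\ge Q_f(h,F)+\frac{\eta^2\delta^2}{200\,m}.
\end{equation}
\end{pro}

\begin{proof}
We may assume that $u_k=\lambda_k/|\lambda_k|$ converges to some $u$.

\emph{Step 1: parameters for the old relations.} Let $\Delta$ contain one element of each pair $\pm\xi$ in $(F-F)\setminus\{0\}$. Consider the real-linear map
$$L:\V^n\to\C^\Delta,\qquad Lv=\Big(2\pi i\int\langle\xi,v\rangle\,e^h_\xi\,d\mu\Big)_{\xi\in\Delta}.$$
We claim that $L$ is onto. Otherwise there is $a\in\C^\Delta\setminus\{0\}$ with $\operatorname{Re}\sum_\xi a_\xi(Lv)_\xi=0$ for all $v$. Since $\V$ is dense, this gives
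$$\sum_{\xi\in\Delta}\big(a_\xi e^h_\xi-\bar a_\xi e^h_{-\xi}\big)\,\xi=0\qquad\mu\text{-a.e.},$$
contrary to condition (b). So there is a real-linear map $t\mapsto v_t$ from $\C^\Delta$ to $\V^n$ with $Lv_t=t$.

\emph{Step 2: exact orthogonality.} For $|t|\le1$ and $c\in B$, let
$$h_{k,t,c}=h+|\lambda_k|^{-1}(\theta_{k,c}u_k+v_t),$$
and define a continuous map into $\C^\Delta\times\C^F$ by
$$\Phi_k(t,c)=\Big(\Big(|\lambda_k|\int e_\xi^{h_{k,t,c}}\,d\mu\Big)_{\xi\in\Delta},\ \Big(\big(e_{\lambda_k}^{h_{k,t,c}},e_\lambda^{h_{k,t,c}}\big)\Big)_{\lambda\in F}\Big).$$
The zeros of $\Phi_k$ are exactly the parameters for which the exponentials indexed by $F_k$ are orthonormal. For $\xi\in\Delta$ we have $\int e^h_\xi\,d\mu=0$, so Taylor's formula gives
$$|\lambda_k|\int e_\xi^{h_{k,t,c}}\,d\mu=t_\xi+2\pi i\langle\xi,u_k\rangle\int\theta_{k,c}\,e^h_\xi\,d\mu+O(|\lambda_k|^{-1}),$$
uniformly in $t$ and $c$. Moreover,
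\begin{equation}\label{2.7}
e_{\lambda_k}^{h_{k,t,c}}=w_{k,c}\,e(\langle u_k,v_t\rangle),
\end{equation}
and $e_\lambda^{h_{k,t,c}}\to e^h_\lambda$ uniformly for each $\lambda\in F$. By \eqref{2.4} and compactness, $\Phi_k$ converges uniformly to
$$\Phi(t,c)=\Big(t,\ \Big(\big(b_c\,e(\langle u,v_t\rangle),e^h_\lambda\big)\Big)_{\lambda\in F}\Big).$$
The map $\Phi$ is smooth, and $\Phi(0,c)=(0,Gc)$. Its derivative at the origin is block triangular with diagonal blocks $I$ and $G$, hence invertible. So $\Phi$ has nonzero Brouwer degree with respect to $0$ on every sufficiently small ball about the origin. It follows that for large $k$ the map $\Phi_k$ has a zero $(t_k,c_k)$, and these can be chosen to tend to $(0,0)$.

Put $r_k=v_{t_k}/|\lambda_k|$ and $h_k=h_{k,t_k,c_k}$. Then condition (a) holds for $(h_k,F_k)$. By \eqref{2.4} and \eqref{2.7}, the functions $W_k=e^{h_k}_{\lambda_k}$ satisfy $W_k\wto b_0$ and $W_k^2\wto b'_0$. Thus $Q_f(h_k,F_k)\to Q_f(h,F)+|(f,b_0)|^2$, and Lemma \ref{le:profile}(iii) gives \eqref{2.6} for large $k$.

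\emph{Step 3: linear independence.} For large $k$, the set $F_k-F_k$ is the disjoint union of $F-F$, $\lambda_k-F$ and $F-\lambda_k$. Suppose that (b) fails for infinitely many $k$. Then
$$p_{0,k}+W_kp_{1,k}+\overline{W_k}\,p_{2,k}=0,$$
where each $p_{i,k}$ is a combination of the $e^{h_k}_\xi$ with $\xi\in F-F$, and the full coefficient vector has norm one. Along a subsequence, $p_{i,k}\to p_i$ uniformly. By (b) for $(h,F)$, the $p_i$ are not all zero in $L^2(\mu)$. Expand the squared norm of the left side and let $k\to\infty$. Since $|b_0|\le1/4$ and $|b_0'|\le1/4$, we obtain
$$0\ge\sum_i\|p_i\|^2-\frac12\sum_{i<j}\|p_i\|\,\|p_j\|\ge\frac12\sum_i\|p_i\|^2>0 .$$
This contradiction proves (b) for all large $k$.
\end{proof}

\begin{re}\label{re:count}
Given $m_0$, $\eta$ and $\delta$, choose $N=N(m_0,\eta,\delta)$ so that
$$\frac{\eta^2\delta^2}{200}\sum_{m=m_0}^N\frac1m>1 .$$
Start from a regular pair with $m_0$ frequencies, and apply Proposition \ref{pro:step} repeatedly, with the same $f$, $\eta$ and $\delta$, as long as $Q_f\le1-\delta$. Since $Q_f$ never exceeds $1$, \eqref{2.6} forces the process to stop. There are at most $N$ steps, and $m\le N$ in each of them.
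\end{re}

\section{Proof of Theorem \ref{th:main} in Case I}

In this section $\V$ consists of all real functions in $C_c^\infty(U)$. The geometric hypothesis enters only through the following lemma, for which compare \cite{AM,B}.

\begin{lemma}\label{le:flat}
Let $K\subset\R^n$ be nonempty, compact and purely unrectifiable, and let $\tau>0$. There is a $C^\infty$ map $R:\R^n\to\R^n$ such that
$$\|R-\id\|_\infty\le\tau,\qquad\|DR\|_\infty\le\sqrt n,\qquad\|DR\|\le\tau\ \text{ on }K .$$
\end{lemma}

\begin{proof}
Fix a coordinate $i$ and $\kappa\in(0,1)$. Put $\omega_l(x)=\min\{1,\kappa+l\operatorname{dist}(x,K)\}$. For a Lipschitz curve $\gamma:[0,1]\to\R^n$, let
$$\ell_l(\gamma)=\int_0^1\omega_l(\gamma(s))|\gamma'(s)|\,ds,\qquad J_l(\gamma)=\gamma_i(1)-\gamma_i(0)-\ell_l(\gamma).$$
We claim that $\sup_\gamma J_l(\gamma)\le\kappa$ for some $l\ge1$.

If not, choose curves $\gamma^l$ with $J_l(\gamma^l)>\kappa$ for all $l$. Let $B_0$ be a closed ball containing the $1$-neighbourhood of $K$. An arc lying outside $B_0$, except possibly for an endpoint, has $J_l\le0$. So $\gamma^l$ meets $B_0$, and we may discard the parts before its first visit and after its last one. Then $\kappa\cdot\operatorname{length}(\gamma^l)\le\ell_l(\gamma^l)\le\operatorname{diam}B_0$. After parametrization with constant speed, a subsequence converges uniformly to a Lipschitz curve $\gamma$.

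The functional $\ell_l$ increases with $l$ and is lower semicontinuous under uniform convergence. Hence $J_l(\gamma)\ge\kappa$ for every $l$. But $\omega_l\uparrow1$ off $K$, and $\gamma'=0$ a.e.\ on $\gamma^{-1}(K)$. Thus $\ell_l(\gamma)\to\operatorname{length}(\gamma)$ and $\lim_lJ_l(\gamma)\le0$. This contradiction proves the claim.

With this $l$, define
$$v(x)=\inf\{\gamma_i(0)+\ell_l(\gamma):\gamma(1)=x\}=x_i-\sup\{J_l(\gamma):\gamma(1)=x\}.$$
Then $x_i-\kappa\le v(x)\le x_i$. Appending a segment to a curve shows that $v$ is Lipschitz with $|\nabla v|\le\omega_l$ a.e. Let $R_i$ be the mollification of $v$ at scale $\kappa/l$. Then $|R_i(x)-x_i|\le2\kappa$ and $|\nabla R_i|\le1$ everywhere, and $|\nabla R_i|\le2\kappa$ on $K$. Take $R=(R_1,\dots,R_n)$ with $2\sqrt n\,\kappa\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(i)}]
We verify the hypothesis of Lemma \ref{le:limit} with $\Gamma=\Z^n$ and all $q_j=1$. Let a regular pair $(h_0,F_0)$ with $h_0\in\HH$ and $F_0\subset\Z^n$, a test function $f$ and $\delta\in(0,1)$ be given. Decreasing $\delta$, we may assume that $\|D(h_0-\id)\|_\infty+\delta<1/2$. Put
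$$C=5\sqrt n+2,\qquad \eta=\frac{\delta}{2C},\qquad N=N(\#F_0,\eta,\delta).$$
By inner regularity there is a compact purely unrectifiable set $K\subset X$ with $\mu(X\setminus K)\le\delta/(18N)$.

We add frequencies one at a time, keeping the pair $(h,F)$ regular and maintaining
\begin{equation}\label{3.1}
\|h-h_0\|_\infty<\delta,\qquad\|D(h-h_0)\|_\infty<C\eta,\qquad\|D(h-h_0)\|<\eta\ \text{ on }K .
\end{equation}
These inequalities imply that $h\in\HH$ and $\|h-h_0\|_{C^1}<\delta$. By Remark \ref{re:count}, it suffices to show that, when $\#F\le N$ and $Q_f(h,F)\le1-\delta$, Proposition \ref{pro:step} can be applied with $\lambda_k\in\Z^n$ so as to preserve \eqref{3.1}.

The open set
$$O=\{x\in U:\|D(h-h_0)(x)\|<\eta\}$$
contains $K$. Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Take $b_c$ from Lemma \ref{le:profile}, and $\lambda_k$, $z_k$ from Lemma \ref{le:wiener}. Define on $\R^n$
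$$\theta^0_{k,c}=\Theta(b_c\bar z_k).$$
This function is smooth and supported in $\operatorname{supp}\chi$. Since $\|Dh\|_\infty\le3/2$, for large $k$ and all $c\in B$ we have
\begin{equation}\label{3.2}
|\nabla\theta^0_{k,c}|\le\tfrac12\big(\|Db_c\|_\infty+3\pi\eta|\lambda_k|\big)\le5\eta|\lambda_k| .
\end{equation}
Let $R_k$ be given by Lemma \ref{le:flat} with $\tau=|\lambda_k|^{-2}$, and put
$$\theta_{k,c}=\theta^0_{k,c}\circ R_k .$$
For large $k$ these functions are supported in $O$. They are bounded by $1/2$ and depend continuously on $c$. By \eqref{3.2}, $\|\theta_{k,c}-\theta^0_{k,c}\|_\infty\le5\eta/|\lambda_k|$. Hence Lemma \ref{le:wiener} gives \eqref{2.4}, with $b_c'=b_c^2$.

Let $(h_k,F_k)$ be the pairs given by Proposition \ref{pro:step}. Write $h_k=h+\psi_k+r_k$, where $\psi_k=\theta_{k,c_k}\lambda_k/|\lambda_k|^2$. Then $\psi_k$ is supported in $O$ and tends to $0$ uniformly. By \eqref{3.2} and the chain rule,
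$$\|D\psi_k\|_\infty\le5\sqrt n\,\eta,\qquad \|D\psi_k\|\le5\eta|\lambda_k|^{-2}\ \text{ on }K .$$
Since $r_k\to0$ in $C^1$, the first and third inequalities of \eqref{3.1} hold for $h_k$ when $k$ is large. For the second, on $O$ we have
$$\|D(h_k-h_0)\|\le\eta+5\sqrt n\,\eta+o(1)=(C-1)\eta+o(1),$$
while off $O$ we have $\|D(h_k-h_0)\|\le\|D(h-h_0)\|_\infty+o(1)$. So \eqref{3.1} holds for $h_k$ when $k$ is large, and the proof is complete.
\end{proof}

We now show that this result is sharp on the line. The example in part (ii) uses the Erd\H{o}s--Kahane theorem (see \cite[Section 2]{S}): for almost every $\rho\in(0,1)$, the distribution $\nu$ of $\sum_{j\ge1}\rho^j\omega_j$, with independent $\omega_j$ uniform on $\{0,1\}$, satisfies
\begin{equation}\label{3.3}
|\hat\nu(\xi)|\le C|\xi|^{-\sigma}\qquad\text{for some }C>0\text{ and }\sigma\in(0,1).
\end{equation}
The linearization below goes back to Kaufman \cite{K2}, and the counting argument is of the kind used in \cite{HLL,ILLW,Lev}.

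\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) If $\mu$ is singular, then every $\nu\ll\mu$ is singular continuous and Theorem \ref{th:main}(i) applies. If $\mu$ is not singular, there is an absolutely continuous probability measure $\nu\ll\mu$ whose density is not essentially bounded. The same is then true of the density of every $C^1$ diffeomorphic image of $\nu$. Such an image is not spectral, because an absolutely continuous spectral measure is a normalized restriction of Lebesgue measure \cite{DL}.

(ii) Choose $\rho<1/2$ for which \eqref{3.3} holds. Then $\nu$ is singular continuous and supported in $[0,1]$. Let $\nu_j$ be its image under $x\mapsto2+2^{-j}x$, and put
$$\mu=\frac12\nu+\frac12\sum_{j\ge1}\frac{\nu_j}{j(j+1)} .$$
This measure is singular continuous, and $\mu([2,2+2^{-j}])\ge1/(2j)$. Let $h$ be a diffeomorphism whose derivative is H\"older continuous of order $\alpha\in(0,1]$ on $[0,3]$. Below, $C$ denotes constants that may depend on $h$.

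The measure $\nu$ is an average of $2^j$ translates of its dilate by $\rho^j$. Linearizing $h$ on each of them and using \eqref{3.3}, we get
$$|\widehat{h_*\nu}(\xi)|\le C(|\xi|\rho^j)^{-\sigma}+C|\xi|\rho^{j(1+\alpha)} .$$
Taking $\rho^j$ comparable to $|\xi|^{-2/(2+\alpha)}$ gives $|\widehat{h_*\nu}(\xi)|\le C|\xi|^{-\tau}$ for $|\xi|\ge1$, where $\tau=\sigma\alpha/(2+\alpha)$.

Suppose that $\Lambda$ is a spectrum of $\tilde\mu=h_*\mu$. For $R\ge1$, let $I$ be the interval with centre $h(2)$ and radius $1/(10R)$. Then $\tilde\mu(I)\ge1/(C\log(2R))$. If $|\lambda-t|\le R$, then $|\int_Ie((t-\lambda)x)\,d\tilde\mu|\ge\tilde\mu(I)/2$. Bessel's inequality for $e(tx)\mathbf 1_I(x)$ therefore gives
$$\#(\Lambda\cap[t-R,t+R])\le4/\tilde\mu(I)\le C\log(2R)\qquad(t\in\R).$$
In particular, for every $R\ge1$ there is $t$ with $\operatorname{dist}(t,\Lambda)\ge R$. Parseval's identity for $e(tx)\mathbf 1_{h([0,1])}(x)$ now yields
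$$\frac12=\frac14\sum_{\lambda\in\Lambda}|\widehat{h_*\nu}(t-\lambda)|^2\le C\sum_{j\ge0}\log(2^{j+2}R)\,(2^jR)^{-2\tau}.$$
The right side tends to $0$ as $R\to\infty$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main} in Case II}

We first prove a statement in which self-affinity is replaced by the one consequence of it that we need.

\begin{thm}\label{th:res}
Let $\mu$ be a non-atomic probability measure whose support $X\subset\R^n$ is compact and totally disconnected. Suppose that there are $\gamma_l\in\R^n$ with $|\gamma_l|\to\infty$ and a constant $a\ne0$ such that $e(\langle\gamma_l,\cdot\rangle)\wto a$ in $L^2(\mu)$. Then for every $q\ge1$ and $\varepsilon>0$ there is a $C^\infty$ diffeomorphism $h$ with $\|h-\id\|_{C^q}<\varepsilon$ such that $h_*\mu$ has a spectrum contained in $\Gamma=\{0\}\cup\{\gamma_l:l\ge1\}$. All derivatives of $h-\id$ of positive order vanish on $X$.
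\end{thm}

\begin{proof}
Let $\V$ consist of the real functions in $C_c^\infty(U)$ that are locally constant on a neighbourhood of $X$. For each relatively open and closed set $Y\subset X$, fix $\rho_Y\in\V$ with $\rho_Y=\mathbf 1_Y$ on $X$. Since $X$ has partitions into such sets of arbitrarily small diameter, $\V$ is dense.

We shall apply Lemma \ref{le:limit} with $q_j=q+j$. The limit map is then $C^\infty$, and the assertion about its derivatives on $X$ passes to the limit from $\HH$. Put $\eta=|a|/4$. By Remark \ref{re:count}, it suffices to prove the following. If $(h,F)$ is regular, $h\in\HH$ and $Q_f(h,F)\le1-\delta$, then Proposition \ref{pro:step} can be applied with $\lambda_k\in\Gamma$ in such a way that $h_k\to h$ in every $C^{q_j}$ norm.

Take $b_c$ from Lemma \ref{le:profile}, with $\chi=1$ on $X$. The map $h-\id$ takes finitely many values on $X$, each on an open and closed subset. So, after passing to a subsequence of $(\gamma_l)$, we have
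\begin{equation}\label{4.1}
e^h_{\gamma_l}\wto A_1,\qquad e^h_{2\gamma_l}\wto A_2,
\end{equation}
where $A_1$ is locally constant on $X$, $|A_1|=|a|$ and $|A_2|\le1$. The functions $\beta_c=b_c/A_1$ are continuous on $X$ and satisfy $|\beta_c|\le1/4$.

Take $z_k$ from Lemma \ref{le:wiener}, and define on $X$
$$\theta^0_{k,c}=\frac{\arg z_k}{2\pi}+\Theta(\beta_c\bar z_k).$$
Then $|\theta^0_{k,c}|\le1$, and for fixed $k$ the map $c\mapsto\theta^0_{k,c}$ is continuous into $L^2(\mu)$. Its image is compact. Hence there is a finite partition $\mathcal P_k$ of $X$ into nonempty open and closed sets such that
$$\theta_{k,c}=\sum_{Y\in\mathcal P_k}\Big(\frac1{\mu(Y)}\int_Y\theta^0_{k,c}\,d\mu\Big)\rho_Y$$
satisfies $\|\theta_{k,c}-\theta^0_{k,c}\|\le1/k$ for all $c\in B$. These functions belong to $\V$, are bounded by $1$ on $X$, and depend continuously on $c$ in every $C^q$ norm. By Lemma \ref{le:wiener}, if $c_k\to c$, then
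\begin{equation}\label{4.2}
\theta_{k,c_k}\wto0,\qquad e(j\theta_{k,c_k})\wto\beta_c^{\,j}\quad(j=1,2).
\end{equation}

Only now do we choose the frequency. Weak convergence in \eqref{4.1} is uniform against compact subsets of $L^2(\mu)$. So we can take $\lambda_k=\gamma_l$ with $l\ge k$ so large that, for all $c\in B$, $i\le k$ and $j=1,2$,
$$\big|\big((e^h_{j\lambda_k}-A_j)\,e(j\theta_{k,c}),\,g_i\big)\big|\le\frac1k,\qquad\|\theta_{k,c}\|_{C^k}\le\frac{|\lambda_k|}k .$$
The first inequality and \eqref{4.2} give $w_{k,c_k}\wto A_1\beta_c=b_c$ and $w_{k,c_k}^2\wto A_2\beta_c^2$, so \eqref{2.4} holds. The second shows that the maps $h_k$ in \eqref{2.5} converge to $h$ in every $C^{q_j}$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(ii)}]
We check the hypotheses of Theorem \ref{th:res} for $\mu=\mu_{M,D,P}$, whose support is $T=T(M,D)$.

Suppose that $\mu$ has atoms, and let $S$ be the finite set of those of largest mass. By \eqref{1.1}, $\mu(\{x\})=\sum_dp_d\,\mu(\{Mx-d\})$, so $MS-D\subset S$. This is impossible, since $\#(MS-D)>\#S$. Hence $\mu$ is non-atomic.

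Next, there is $\xi\in\Z^n\setminus\{0\}$ with $\hat\mu(\xi)\ne0$. Otherwise $\mu$ would project to Haar measure on $\R^n/\Z^n$, and so $T+\Z^n=\R^n$. By Baire's theorem $T$ would contain a ball, although it is totally disconnected.

Put $\gamma_l=M^{*l}\xi$, where $M^*$ is the transpose of $M$. Then $\gamma_l\in\Z^n$ and $|\gamma_l|\to\infty$. The measure $\mu$ is the distribution of $x=\sum_{j\ge1}M^{-j}\omega_j$, where the $\omega_j\in D$ are independent with law $P$. Since $M$, $D$ and $\xi$ are integral,
$$e(\langle\gamma_l,x\rangle)=e\Big(\Big\langle\xi,\sum_{j\ge1}M^{-j}\omega_{l+j}\Big\rangle\Big).$$
This random variable has mean $\hat\mu(\xi)$ and is independent of $\omega_1,\dots,\omega_l$. Functions of finitely many digits are dense in $L^2$ of the coding space. Therefore $e(\langle\gamma_l,\cdot\rangle)\wto\hat\mu(\xi)$ there, and hence in $L^2(\mu)$. Theorem \ref{th:res} applies with $a=\hat\mu(\xi)$.
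\end{proof}

We illustrate the two cases with measures known to be non-spectral.

\begin{ex}\label{ex:cantor}
Let $\mu=\mu_{3,\{0,2\}}$ be the middle-third Cantor measure. Here $|\hat\mu(1)|=\prod_{j\ge1}|\cos(2\pi/3^j)|\ne0$. So there are diffeomorphisms $h$, arbitrarily $C^\infty$-close to the identity, for which $h_*\mu$ has a spectrum of the form $\{0,3^{l_1},3^{l_2},\dots\}$. The measure $\mu$ itself has no Fourier frame \cite{DLT}.
\end{ex}

\begin{ex}\label{ex:gasket}
Let $D=\{(0,0)^t,(1,0)^t,(0,1)^t\}$.

(a) For $M=\begin{bmatrix}4&0\\2&3\end{bmatrix}$, the measure $\mu_{M,D}$ is non-spectral \cite[Section 4]{LZWC}. The first coordinate of a point of $T(M,D)$ lies in a Cantor set and determines the positions of the digit $(1,0)^t$. Once these are fixed, the second coordinate lies in a translate of $\{\sum_{j\ge1}3^{-j}\epsilon_j:\epsilon_j\in\{0,1\}\}$. So $T(M,D)$ is totally disconnected, and Theorem \ref{th:main}(ii) applies.

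(b) For $M=2I$ we obtain the natural measure on the Sierpinski gasket, which is connected. It is non-spectral by Theorem \ref{th:LZWC}. Each coordinate has independent binary digits with law $(2/3,1/3)$, so the measure is concentrated on a product $E_1\times E_2$ of Lebesgue null sets. Such a product is purely unrectifiable, because $\gamma_i'=0$ a.e.\ on $\gamma_i^{-1}(E_i)$. Thus Theorem \ref{th:main}(i) applies. The same argument works for the Sierpinski carpet, where the ternary digits have law $(3/8,1/4,3/8)$.
\end{ex}

\begin{re}\label{re:ifs}
In Theorem \ref{th:main}(ii), the measure $h_*\mu$ is invariant, with weights $P$, for the maps $h\circ\phi_d\circ h^{-1}$. These are as $C^\infty$-close to the $\phi_d$ as we wish, and their derivative equals $M^{-1}$ at every point of their attractor. For instance, for each $p\in(0,1)$ there are two $C^\infty$ contractions of $\R$, with derivative $1/3$ on their attractor, whose invariant measure with weights $(p,1-p)$ is spectral. Hence the conclusions of \cite{Dai,DC,WT} all fail for arbitrarily small smooth perturbations of affine systems.
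\end{re}

\begin{re}
Local dimensions are invariant under $C^1$ diffeomorphisms. By Theorem \ref{th:main}(i), every multifractal spectrum of a compactly supported singular continuous probability measure on $\R$ is therefore that of a spectral measure. In particular, a spectral measure on the line need not be exact dimensional, and it can be singular with support equal to an interval. The spectra we construct can be made as sparse as desired, since each new frequency may be taken arbitrarily large.
\end{re}

Our results give no new criterion for the undistorted measure $\mu_{M,D}$. They show that such a criterion cannot be stable under small smooth changes of variable. Two questions about the extent of this phenomenon remain.

\medskip
{\bf (Qu 2):} For $n\ge2$, does Theorem \ref{th:main}(i) hold for every non-atomic singular measure, such as surface measure on a sphere? Can the diffeomorphism in Theorem \ref{th:main}(ii) be taken real analytic?
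\medskip

The method above decides neither. Lemma \ref{le:flat} fails for a set containing a rectifiable arc, and an analytic function that is locally constant near the attractor is constant.

\end{document}
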